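\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}

\title[Stationary cones for nonlocal partitions]{A classification of stationary cones for nonlocal partitions of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
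We classify the conical partitions of the plane that are stationary for a multi-phase fractional perimeter. For a wide class of surface tensions, which covers all weighted sums of fractional perimeters, each cyclic arrangement of the phases is realised by exactly one stationary cone up to rotations, and there are no other nontrivial ones. The classical perimeter has no such rigidity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical partitions and their junctions}
Soap froths, mixtures of immiscible fluids, and polycrystals are modelled by partitions of space into finitely many phases, with an energy given by a weighted sum of the areas of the interfaces. We label the phases by the elements of $\cA \coloneqq \{1, \dots, N\}$, with $N \ge 2$. The weights, or \emph{surface tensions}, form a symmetric function $\sigma \colon \cA \times \cA \to [0, +\infty)$ that vanishes exactly on the diagonal.

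The local models for the junctions of such a partition are planar cones made of sectors. To describe them, we call \emph{cyclic word} a sequence $p = (p_1, \dots, p_m) \in \cA^m$, with $m \ge 2$, such that $p_i \ne p_{i+1}$ for every $i$, the indices being taken modulo $m$. Given a vector of openings $g$ in
$$
\cG_m \coloneqq \big\{ g \in (0, +\infty)^m : g_1 + \dots + g_m = 2\pi \big\},
$$
we denote by $C(p, g)$ the partition of $\R^2$ into $m$ sectors, listed counterclockwise, the $i$-th of which has phase $p_i$ and opening $g_i$. It is defined up to rotations.

For the classical energy, $C(p, g)$ is stationary if and only if
\begin{equation} \label{balance}
\sum_{i=1}^m \sigma(p_{i-1}, p_i) \, \nu_i = 0,
\end{equation}
where $\nu_i$ is the unit vector along the ray between the sectors $i - 1$ and $i$. When $m = 3$, this condition determines the openings. It gives Plateau's $120$-degree rule for equal tensions and the law of Young and Herring~\cite{H51} in general. When $m \ge 4$, it imposes only two equations on $m - 1$ unknowns, and stationary cones come in continuous families. For instance, two lines may cross at any angle. We shall see that long-range interactions remove this freedom altogether.

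\subsection{Nonlocal minimal partitions}
Let $s \in (0, 1)$. We identify a partition of $\R^n$ with a measurable map $u \colon \R^n \to \cA$, up to null sets. Its energy in a bounded open set $\Omega$ is
$$
\cP_s(u; \Omega) \coloneqq \frac12 \iint_{\R^{2n} \setminus (\R^n \setminus \Omega)^2} \frac{\sigma(u(x), u(y))}{|x - y|^{n+s}} \dd x \dd y.
$$
For $N = 2$, this is a multiple of the fractional perimeter $\Per_s$ of Caffarelli, Roquejoffre, and Savin~\cite{CRS10}. If
\begin{equation} \label{additive}
\sigma(a, b) = c_a + c_b \quad \text{for } a \ne b, \qquad \text{with } c_1, \dots, c_N > 0,
\end{equation}
then it equals $\sum_a c_a \Per_s(\{u = a\}; \Omega)$, the energy of the nonlocal clusters studied by Colombo and Maggi~\cite{CM17} (for equal weights) and by Cesaroni and Novaga~\cite{CN20}.

We say that $u$ is \emph{stationary} if, for every bounded open set $\Omega$, its energy in $\Omega$ is finite and
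$$
\delta \cP_s(u)[X] \coloneqq \frac{\dd}{\dd t} \Big|_{t=0} \cP_s(u \circ \Phi_{-t}; \Omega) = 0 \quad \text{for all } X \in C_c^\infty(\Omega; \R^n),
$$
where $\Phi_t$ is the flow of $X$. Stationary partitions arise as singular limits of solutions of fractional Allen--Cahn equations. This was proved by Millot, Sire, and Wang~\cite{MSW19} in the scalar case and by Gabard and Millot~\cite{GM25} for systems. The same works show that the blow-ups of these limits are stationary and \emph{conical}, that is, invariant under dilations. The first question about their singularities is therefore to determine all stationary conical partitions of the plane.

\subsection{A classification theorem for stationary cones}
We answer this question under two assumptions on the tensions. The first one is the strict triangle inequality
\begin{equation} \label{T} \tag{T}
\tau(a, b, c) \coloneqq \sigma(a, b) + \sigma(b, c) - \sigma(a, c) > 0 \quad \text{whenever } b \notin \{a, c\}.
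\end{equation}
The second one is that $\sigma$ be \emph{hypermetric}, in the sense of Deza and Kelly (see~\cite{K70,DL97}):
\begin{equation} \label{H} \tag{H}
\sum_{a, b \in \cA} \sigma(a, b) \, h_a h_b \le 0 \quad \text{for all } h \in \Z^N \text{ with } h_1 + \dots + h_N = 1.
\end{equation}
Condition~\eqref{H} holds for each cut $|\chi_B(a) - \chi_B(b)|$, with $B \subset \cA$, because the sum then equals $2j(1 - j)$ for the integer $j = \sum_{a \in B} h_a$. It therefore holds for all positive combinations of cuts. These include the tensions~\eqref{additive}, the distances between $N$ points of $\ell^1$ or of a Euclidean space, and all metrics on at most four points---see~\cite{DL97}. In particular, both assumptions are satisfied in the case~\eqref{additive}, and~\eqref{H} follows from~\eqref{T} when $N \le 4$.

\begin{thm} \label{thm:main}
Let $s \in (0, 1)$ and assume~\eqref{T} and~\eqref{H}. Every non-constant stationary conical partition of $\R^2$ is of the form $C(p, g)$. Moreover, for every cyclic word $p \in \cA^m$ there is exactly one $g \in \cG_m$ for which $C(p, g)$ is stationary.
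\end{thm}

Thus, the order in which the phases meet determines all the angles, at junctions with any number of rays. A phase may appear several times, and no regularity, symmetry, or stability is assumed. We shall also see that, up to rotations, only finitely many stationary cones lie below any given energy level.

The closest earlier result is due to Cesaroni and Novaga. In~\cite[Lemmas~3.2 and~4.1]{CN20} they proved existence and uniqueness for cones made of three sectors, with tensions as in~\eqref{additive}. Each phase then occupies a single sector, so that its nonlocal curvature is a monotone function of one angle. This is no longer true once a phase is repeated. The other classification results that we know of require either a symmetry, as for the nonlocal Lawson cones of D\'avila, del Pino, and Wei~\cite{DDW18}, or more than stationarity. With two phases, half-planes are the only nontrivial planar cones that are minimising~\cite{SV13}, or stable in the sense of~\cite{CSV19}, or, for small $s$, stable away from the vertex~\cite{C24}. With equal tensions and $s$ close to $1$, the only singular minimising cone is the symmetric triple junction~\cite[Theorem~3.4]{CN20}. We do not address here which of the cones of Theorem~\ref{thm:main} are minimising.

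By uniqueness, the openings inherit the symmetries of the word. In particular, they are all equal if $\sigma(p_i, p_j)$ depends only on $j - i$. This applies to the words $(1, 2, \dots, N, \dots, 1, 2, \dots, N)$ with equal tensions and, for $N = 2$, gives the cones $\{\sin(k\theta) > 0\}$.

Neither assumption can be dropped. If~\eqref{T} fails, as in the regime considered in~\cite{DVV25,GM25}, then some word of length three has no stationary cone. There are also tensions on six phases that satisfy~\eqref{T} and for which one word has several stationary cones. Both facts are proved in Section~\ref{sec:examples}.

The same ideas classify the stationary partitions of the line.

\begin{thm} \label{thm:line}
Let $s \in (0, 1)$ and assume~\eqref{T} and~\eqref{H}. A stationary partition of $\R$ is constant, or has a single interface, or consists of a doubly infinite sequence of layers whose widths are bounded away from $0$ and $+\infty$. For every sequence $(p_k)_{k \in \Z}$ in $\cA$ with $p_k \ne p_{k+1}$, there is a stationary partition whose $k$-th layer has phase $p_k$, and its widths are unique up to a common factor.
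\end{thm}

With two phases, the layers are therefore equally spaced. With three or more, there are uncountably many non-periodic equilibria.

\subsection{Strategy of the proof}
A conical partition is stationary exactly when its trace on the unit circle is stationary for a one-dimensional energy $\cE$ with an explicit kernel $K$. In one dimension, stationarity means that a certain stress is constant. We write this stress as an integral of the non-negative quantity $\tau$ over triples of points. Fine oscillations between the phases would make it large, and so there are only finitely many sectors. For the same reason, opening a collapsed sector increases $\cE$. Hence, each word has a stationary cone, obtained by \emph{maximising} $\cE$ over the openings.

Uniqueness is the main point. We prove that $\cE$ is a strictly concave function of the openings. If the $i$-th ray, at angle $\theta_i$, turns with speed $\delta_i$, then the second derivative of $\cE$ is
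$$
- \sum_{i<j} W_{ij} \, K(\theta_j - \theta_i) \, (\delta_j - \delta_i)^2,
$$
with coefficients $W_{ij}$ that depend on the word and take both signs. For two phases, they are proportional to $(-1)^{j-i+1}$.

We first treat the kernel $1/|x|$ on the line. In this case the quadratic form is an integral of expressions that involve only absolute values, and those are controlled by~\eqref{H}---see Proposition~\ref{prop:key}. We then intersect the cone with a straight line and apply this inequality to the intersection points that lie in a segment. By Proposition~\ref{prop:kernel}, a suitable positive average over lines and segments reproduces $K$, up to an additive constant that has the favourable sign.

\section{Some preliminary results}

\noindent
This section contains the discrete inequality behind concavity, a factorisation of the angular kernel, the reduction to the circle, and the properties of the stress. Throughout, $c$ and $C$ are positive constants that may change from one occurrence to the next.

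\subsection{A discrete inequality}
Let $e_1, \dots, e_N$ be the standard basis of $\R^N$ and consider the (indefinite) symmetric bilinear form
$$
\langle h, h' \rangle \coloneqq \sum_{a, b \in \cA} \sigma(a, b) \, h_a h'_b.
$$
To any sequence of phases $(p_i)$ we associate
$$
\Delta_i \coloneqq e_{p_i} - e_{p_{i-1}} \quad \text{and} \quad W_{ij} \coloneqq \langle \Delta_i, \Delta_j \rangle.
$$
Observe that
\begin{equation} \label{Wtau}
\tau(a, b, c) = \langle e_b - e_a, e_c - e_b \rangle \quad \text{and} \quad W_{i, i+1} = \tau(p_{i-1}, p_i, p_{i+1}).
\end{equation}
We also recall that~\eqref{H} implies
\begin{equation} \label{negtype}
\langle h, h \rangle \le 0 \quad \text{for all } h \in \R^N \text{ with } h_1 + \dots + h_N = 0.
\end{equation}
For $h \in \Z^N$, apply~\eqref{H} to $e_1 + jh$ and let $j \to +\infty$. The general case follows by homogeneity and density.

\begin{prop} \label{prop:key}
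Assume~\eqref{H}. Let $p_0, \dots, p_m \in \cA$ and let $x_1 < \dots < x_m$ be real numbers. Then,
\begin{equation} \label{key}
\sum_{1 \le i < j \le m} W_{ij} \, \frac{(\delta_j - \delta_i)^2}{x_j - x_i} \ge 0 \quad \text{for every } \delta \in \R^m.
\end{equation}
\end{prop}

\begin{proof}
Set $b_i \coloneqq \langle \Delta_i, e_{p_0} + e_{p_m} \rangle$ and, for $I \subset \{1, \dots, m\}$,
$$
\Delta_I \coloneqq \sum_{i \in I} \Delta_i, \qquad b(I) \coloneqq \sum_{i \in I} b_i, \qquad W(I) \coloneqq \sum_{i \in I, \, j \notin I} W_{ij}.
$$
Since $\Delta_1 + \dots + \Delta_m = e_{p_m} - e_{p_0}$, we have $W(I) = \langle \Delta_I, e_{p_m} - e_{p_0} - \Delta_I \rangle$. As $\langle e_a, e_a \rangle = 0$ for all $a$, it follows that
$$
W(I) - b(I) = - \langle e_{p_0} + \Delta_I, e_{p_0} + \Delta_I \rangle.
$$
The right-hand side is non-negative by~\eqref{H}. It vanishes if $I = \{1, \dots, k\}$, because then $e_{p_0} + \Delta_I = e_{p_k}$. Taking $k = m$ gives $b_1 + \dots + b_m = 0$. Passing to the complement of $I$ therefore changes the sign of $b(I)$ and leaves $W(I)$ unchanged. Consequently,
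\begin{equation} \label{cuts}
W(I) \ge |b(I)| \ \text{ for every } I, \qquad W(I) = b(I) \ \text{ for } I = \{1, \dots, k\}.
\end{equation}

For $y \in \R^m$, define
\begin{align*}
\Lambda(y) & \coloneqq \sum_{i<j} W_{ij} \, |y_j - y_i| = \int_\R W\big(\{i : y_i < t\}\big) \dd t, \\
\ell(y) & \coloneqq - \sum_i b_i y_i = \int_\R b\big(\{i : y_i < t\}\big) \dd t.
\end{align*}
By~\eqref{cuts}, we have $\Lambda(y) \ge |\ell(y)|$ for all $y$, and $\Lambda(x) = \ell(x)$ for the increasing vector $x = (x_1, \dots, x_m)$.

Now, $\int_{-R}^R |\rho - t| \dd t = R^2 + \rho^2$ whenever $|\rho| \le R$. We use this identity with $\rho = (\delta_j - \delta_i)/(x_j - x_i)$ and $R$ large. Multiplying by $W_{ij}(x_j - x_i)$ and summing, we find that the left-hand side of~\eqref{key} equals
$$
\int_{-R}^R \Lambda(tx - \delta) \dd t - R^2 \Lambda(x) \ge \int_{-R}^R \operatorname{sgn}(t) \big( t \, \ell(x) - \ell(\delta) \big) \dd t - R^2 \ell(x) = 0,
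$$
which is the claim.
\end{proof}

\subsection{The angular kernel}
For $\gamma > 0$ and $\theta \notin 2\pi\Z$, let
$$
K_\gamma(\theta) \coloneqq \int_0^{+\infty} \frac{t \dd t}{(1 + t^2 - 2t\cos\theta)^{1 + \gamma/2}}, \qquad K \coloneqq K_s.
$$
The function $K$ is positive, smooth, even, and $2\pi$-periodic. Differentiating under the integral sign and writing $1 + t^2 - 2t\cos\theta = (1 - t)^2 + 4t\sin^2(\theta/2)$, one sees that $K' < 0$ in $(0, \pi)$, that $K'(\pi) = 0$, and that
\begin{equation} \label{Kbounds}
c \le \theta^{1+s} K(\theta) \le C \quad \text{and} \quad c \le - \theta^{2+s} K'(\theta) \le C \quad \text{for } \theta \in (0, 1].
\end{equation}
We compare $K$ with the function
\begin{equation} \label{Ddef}
D(\theta) \coloneqq \int_0^{\pi - \theta} \frac{\dd \psi}{\cot\psi - \cot(\psi + \theta)} \quad \text{for } \theta \in (0, \pi].
\end{equation}
Geometrically, two rays at angle $\theta$ cut a segment out of each line at unit distance from the origin that meets them both, and $D(\theta)$ is the integral of the inverse length of this segment.

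\begin{prop} \label{prop:kernel}
There is a smooth positive function $w$ on $(0, \pi]$, with $w'(\pi) = 0$ and $w'' > 0$ in $(0, \pi)$, such that $K = K(\pi) + Dw$. In particular,
\begin{equation} \label{Krep}
K(\theta) = K(\pi) + D(\theta) \bigg( w(\pi) + \int_0^\pi (L - \theta)_+ \, w''(L) \dd L \bigg) \quad \text{for } \theta \in (0, \pi].
\end{equation}
\end{prop}

\begin{proof}
Let $z \coloneqq \cos^2(\theta/2) \in [0, 1)$ and let $F$ denote Gauss's hypergeometric function, for whose basic properties we refer to~\cite[Chapter~2]{AAR99}. We have $1 + t^2 - 2t\cos\theta = (1 + t)^2 - 4tz$. Expanding in powers of $z$ and integrating term by term, we get
\begin{equation} \label{Khyp}
K_\gamma(\theta) = \sum_{j \ge 0} \frac{(1 + \frac\gamma2)_j}{j!} \, (4z)^j B(j + 2, j + \gamma) = B(2, \gamma) \, F\big(2, \gamma; \tfrac{3 + \gamma}{2}; z\big),
\end{equation}
where $B$ is the Beta function and we used that $(2 + \gamma)_{2j} = 4^j (1 + \frac\gamma2)_j (\frac{3 + \gamma}{2})_j$. Next,
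\begin{equation} \label{contiguous}
F\big(2, s; \tfrac{3 + s}{2}; z\big) - 1 = \frac{4s}{3 + s} \, z (1 - z) \, F\big(2, 2 + s; \tfrac{5 + s}{2}; z\big),
\end{equation}
since the coefficient of $z^{j+1}$ on either side is $\frac{2s}{3 + s} (j + 2) (1 + s)_j / (\frac{5 + s}{2})_j$. For $\gamma \in [0, 1)$, Euler's transformation reads
\begin{equation} \label{euler}
F\big(2, 2 + \gamma; \tfrac{5 + \gamma}{2}; z\big) = (1 - z)^{-\frac{3 + \gamma}{2}} F_\gamma(z), \quad \text{where } F_\gamma(z) \coloneqq F\big(\tfrac{1 + \gamma}{2}, \tfrac{1 - \gamma}{2}; \tfrac{5 + \gamma}{2}; z\big).
\end{equation}
Finally, the substitution $t = \sin\psi / \sin(\psi + \theta)$ in~\eqref{Ddef} gives
$$
D(\theta) = \sin^2\theta \, K_2(\theta) = 4z(1 - z) K_2(\theta).
$$
Combining this with~\eqref{Khyp}, \eqref{contiguous}, and~\eqref{euler}, we obtain $K = K(\pi) + Dw$, with
$$
w(\theta) = c \, (1 - z)^{-s/2} \, \frac{F_s(z)}{F_0(z)}.
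$$
This function is smooth and positive, and $w'(\pi) = 0$ because $\frac{\dd z}{\dd \theta}$ vanishes at $\theta = \pi$.

It remains to prove that $w'' > 0$. We show that $(\log w)'' > 0$. The Taylor coefficients $f_j^\gamma$ of $F_\gamma$ are positive and satisfy
\begin{equation} \label{ratio}
\frac{(j + 1) f_{j+1}^\gamma}{f_j^\gamma} = \frac{(j + \frac{1 + \gamma}{2})(j + \frac{1 - \gamma}{2})}{j + \frac{5 + \gamma}{2}} \le j + \frac{1 - \gamma}{2}.
\end{equation}
The inequality in~\eqref{ratio} gives $(1 - z) F_s' \le \frac{1 - s}{2} F_s$, coefficient by coefficient. Moreover, the middle term of~\eqref{ratio} decreases with $\gamma$, so that $f_j^s / f_j^0$ decreases with $j$. Hence,
$$
F_s' F_0 - F_s F_0' = \sum_{j > k} (j - k) \big( f_j^s f_k^0 - f_k^s f_j^0 \big) z^{j + k - 1} \le 0.
$$
In terms of $\eta_\gamma \coloneqq F_\gamma' / F_\gamma$, we have shown that
\begin{equation} \label{etabounds}
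0 \le \eta_s \le \eta_0 \quad \text{and} \quad \eta_s \le \frac{1 - s}{2(1 - z)}.
\end{equation}
The hypergeometric equation for $F_\gamma$ is $z(1 - z) F_\gamma'' + (\frac{5 + \gamma}{2} - 2z) F_\gamma' = \frac{1 - \gamma^2}{4} F_\gamma$. As $(\frac{\dd z}{\dd \theta})^2 = z(1 - z)$ and $\frac{\dd^2 z}{\dd \theta^2} = \frac12 - z$, it yields
$$
\frac{\dd^2}{\dd \theta^2} \log F_\gamma(z) = \frac{1 - \gamma^2}{4} - \Big( 2 + \frac\gamma2 - z \Big) \eta_\gamma - z(1 - z) \eta_\gamma^2.
$$
By~\eqref{etabounds}, we conclude that
\begin{align*}
(\log w)'' & = \frac{s}{4(1 - z)} - \frac{s^2}{4} - \frac s2 \, \eta_s + (2 - z)(\eta_0 - \eta_s) + z(1 - z)(\eta_0^2 - \eta_s^2) \\
& \ge \frac{s}{4(1 - z)} - \frac{s^2}{4} - \frac{s(1 - s)}{4(1 - z)} = \frac{s^2 z}{4(1 - z)},
\end{align*}
which is positive for $\theta \in (0, \pi)$. Identity~\eqref{Krep} follows from Taylor's formula for $w$ at $\pi$.
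\end{proof}

\subsection{Reduction to the circle}
If $u$ has locally finite energy, then a change of variables and dominated convergence give
\begin{equation} \label{firstvar}
\delta \cP_s(u)[X] = \frac12 \iint \sigma(u(x), u(y)) \bigg[ \dive_x \frac{X(x)}{|x - y|^{n+s}} + \dive_y \frac{X(y)}{|x - y|^{n+s}} \bigg] \dd x \dd y.
\end{equation}
The bracket is bounded by $C \|\nabla X\|_\infty |x - y|^{-n-s}$ and vanishes unless $x$ or $y$ lies in the support of $X$. Therefore,
\begin{equation} \label{firstvarbound}
\big| \delta \cP_s(u)[X] \big| \le C \|\nabla X\|_\infty \int_{\operatorname{supp} X} \int_{\R^n} \frac{\sigma(u(x), u(y))}{|x - y|^{n+s}} \dd y \dd x.
\end{equation}
For a measurable $2\pi$-periodic map $v \colon \R \to \cA$, we set
$$
\cE(v) \coloneqq \frac12 \int_0^{2\pi} \!\! \int_0^{2\pi} \sigma(v(\theta), v(\phi)) \, K(\theta - \phi) \dd \theta \dd \phi.
$$
When this is finite, its derivative along the flow of a smooth $2\pi$-periodic function $\xi$ is, in view of~\eqref{Kbounds},
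$$
\delta \cE(v)[\xi] = \frac12 \int_0^{2\pi} \!\! \int_0^{2\pi} \sigma(v(\theta), v(\phi)) \Big[ \partial_\theta \big( \xi(\theta) K(\theta - \phi) \big) + \partial_\phi \big( \xi(\phi) K(\theta - \phi) \big) \Big] \dd \theta \dd \phi.
$$

\begin{lem} \label{lem:reduction}
Let $n \ge 2$, write $x = (re^{i\theta}, x'') \in \R^2 \times \R^{n-2}$, and let $u(x) = v(\theta)$. Then, $u$ is stationary if and only if $\cE(v) < +\infty$ and $\delta \cE(v) = 0$.
\end{lem}

\begin{proof}
Write $y = (\rho e^{i\phi}, y'')$. For $\theta - \phi \notin 2\pi\Z$, integrating first in $y''$ we get
\begin{equation} \label{radial}
\int_0^{+\infty} \!\! \int_{\R^{n-2}} \frac{\rho \dd y'' \dd \rho}{|x - y|^{n+s}} = c_{n,s} \, r^{-s} K(\theta - \phi),
\end{equation}
with $c_{n,s} > 0$. It follows that
\begin{equation} \label{tube}
\int_{\{r < R, \, |x''| < R'\}} \int_{\R^n} \frac{\sigma(u(x), u(y))}{|x - y|^{n+s}} \dd y \dd x = c \, R^{2-s} (R')^{n-2} \, \cE(v).
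\end{equation}
So, $u$ has locally finite energy exactly when $\cE(v) < +\infty$, which we now assume.

Let $X = f(r, x'') \, \xi(\theta) \, \partial_\theta$, with $f \in C_c^\infty((0, +\infty) \times \R^{n-2})$. The first term in the bracket of~\eqref{firstvar} is then $f(r, x'') \, \partial_\theta (\xi(\theta) |x - y|^{-n-s})$, and the second one is analogous. We apply Fubini's theorem, integrating in $\theta$ and $\phi$ last. For distinct angles, each of the two terms is integrable in the remaining variables, and~\eqref{radial} gives
\begin{equation} \label{varred}
\delta \cP_s(u)[X] = c_{n,s} \bigg( \iint f(r, x'') \, r^{1-s} \dd r \dd x'' \bigg) \delta \cE(v)[\xi].
\end{equation}
Hence, $\delta \cE(v) = 0$ if $u$ is stationary.

Conversely, suppose that $\delta \cE(v) = 0$ and let first $X$ vanish near the axis $\{r = 0\}$. By Fourier expansion in $\theta$, the angular component of $X$ is a $C^1$ limit of finite sums of fields as in~\eqref{varred}, supported in a fixed compact set. The flow of the remaining part of $X$ preserves $u$. By linearity and~\eqref{firstvarbound}, we get $\delta \cP_s(u)[X] = 0$. A general $X$ is the sum of a field of this kind and of one supported in $\{r < R\} \cap \operatorname{supp} X$, with gradient of order $1/R$. By~\eqref{firstvarbound} and~\eqref{tube}, the latter contributes $O(R^{1-s})$, and we let $R \to 0^+$.
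\end{proof}

\subsection{The stress}
In this subsection we assume~\eqref{T}. Let $\kappa \in C^1(0, +\infty)$ tend to zero at infinity and satisfy
\begin{equation} \label{kappa}
0 \le - \kappa'(r) \le C r^{-2-s} \ \text{ for all } r > 0, \qquad - \kappa'(r) \ge c \, r^{-2-s} \ \text{ for } r \in (0, 1].
\end{equation}
Let $v$ be a partition of $\R$ with locally finite energy. We define its \emph{stress} as
\begin{equation} \label{Tdef}
T(x) \coloneqq \iint_{\{y < x < z\}} \tau\big(v(y), v(x), v(z)\big) \, |\kappa'(z - y)| \dd y \dd z \ge 0.
\end{equation}
This is a version of the Irving--Kirkwood stress of a pair interaction~\cite{IK50}. For sharp interfaces, it plays the role of the Hamiltonian of Cabr\'e and Sire~\cite{CS14}.

\begin{lem} \label{lem:stress}
The function $T$ is locally integrable and, for every $\xi \in C_c^\infty(\R)$,
$$
\iint_{\{y < z\}} \sigma(v(y), v(z)) \Big[ \kappa(z - y) \big( \xi'(y) + \xi'(z) \big) + \kappa'(z - y) \big( \xi(z) - \xi(y) \big) \Big] \dd y \dd z = \int_\R T \xi'.
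$$
\end{lem}

\begin{proof}
Consider
\begin{align*}
T_+(x) & \coloneqq \iint_{\{y < x < z\}} \big( \sigma(v(y), v(x)) + \sigma(v(x), v(z)) \big) \, |\kappa'(z - y)| \dd y \dd z, \\
T_-(x) & \coloneqq \iint_{\{y < x < z\}} \sigma(v(y), v(z)) \, |\kappa'(z - y)| \dd y \dd z.
\end{align*}
Integrating out one variable in each summand, we see that $T_+(x) = \int_\R \sigma(v(x), v(y)) \kappa(|x - y|) \dd y$. This is locally integrable, since $\kappa(r) \le C r^{-1-s}$. The triangle inequality gives $0 \le T_- \le T_+$, and $T = T_+ - T_-$ almost everywhere. After writing $\xi(z) - \xi(y) = \int_y^z \xi'$, Fubini's theorem shows that the left-hand side in the statement is $\int_\R (T_+ - T_-) \xi'$.
\end{proof}

A \emph{layer} of $v$ is a maximal open interval on which $v$ is constant almost everywhere. If $x$ lies in a layer, then the integrand in~\eqref{Tdef} vanishes unless $y$ and $z$ are both outside of it. Thus, $T$ is constant on each layer and is zero on unbounded ones. On a layer of width $g$, assumptions~\eqref{kappa} and~\eqref{T} give
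\begin{equation} \label{Tbounds}
\begin{aligned}
& T \le C g^{-s}, \\
& T \ge c \, g^{-s} \quad \text{if } g \le \tfrac13 \text{ and it is adjacent to two layers of width at least } g.
\end{aligned}
\end{equation}
The next result shows that a partition with bounded stress is made of layers.

\begin{lem} \label{lem:separation}
Suppose that $T \le M$ almost everywhere. Then, the layers of $v$ cover $\R$ up to a locally finite set, and their widths are at least $r_0$, for some $r_0 > 0$ depending only on $M$, $s$, $\sigma$, and $\kappa$.
\end{lem}

\begin{proof}
Fix a phase $a$, let $A \coloneqq \{v = a\}$, and write $\rho(J) \coloneqq |A \cap J| / |J|$ for an interval $J$. Let $J_1$, $J_2$, $J_3$ be disjoint intervals, ordered from left to right, of length at least $r$ and contained in an interval of length $20r \le 1$. If $\chi_A(y) = \chi_A(z) \ne \chi_A(x)$, then $v(x)$ differs from both $v(y)$ and $v(z)$, so that $\tau(v(y), v(x), v(z)) \ge c$. Averaging~\eqref{Tdef} over $J_2$ and setting $\rho_i \coloneqq \rho(J_i)$, we obtain
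\begin{equation} \label{triples}
\rho_1 (1 - \rho_2) \rho_3 + (1 - \rho_1) \rho_2 (1 - \rho_3) \le C M r^s \le \frac{1}{20},
\end{equation}
provided that $r \le r_0$, for a suitable $r_0 \in (0, \frac{1}{20}]$.

Call an interval $J$ \emph{mixed} if $\rho(J) \in [\frac14, \frac34]$. If $J$ is mixed and $|J| \le r_0$, then the concentric interval of triple length is also mixed. To see this, apply~\eqref{triples} to $J_2 = J$ and to the two adjacent intervals of the same length. We get
$$
|\rho_1 + \rho_3 - 1| = |\rho_1 \rho_3 - (1 - \rho_1)(1 - \rho_3)| \le \rho_1 \rho_3 + (1 - \rho_1)(1 - \rho_3) \le \frac15,
$$
and hence $\frac13 (\rho_1 + \rho_2 + \rho_3) \in [\frac14, \frac34]$.

Let $\partial A$ be the set of points whose neighbourhoods all meet both $A$ and its complement in positive measure. Suppose that $x < x'$ belong to $\partial A$ and that $d \coloneqq x' - x \le r_0$. The interval $(x - \frac{d}{20}, x + \frac{d}{20})$ contains density points of $A$ and of its complement. Sliding a short interval from one to the other, we find a subinterval with $\rho = \frac12$. By tripling it repeatedly, we reach a mixed interval $J_1 \subset (x - \frac d5, x + \frac d5)$ with length in $[\frac{d}{10}, \frac{3d}{10})$. We construct $J_2$ near $x'$ in the same way and let $J_3$ be the interval of length $\frac{d}{10}$ immediately to its right. Then~\eqref{triples} applies with $r = \frac{d}{10}$. However, its left-hand side is at least $\frac{1}{16} \rho_3 + \frac{1}{16} (1 - \rho_3) = \frac{1}{16}$, a contradiction.

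Distinct points of $\partial A$ are therefore more than $r_0$ apart. The union of these boundaries over the $N$ phases is locally finite, and the components of its complement are the layers of $v$. Both endpoints of a bounded layer lie in the boundary of its phase, so its width exceeds $r_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

\noindent
For a cyclic word $p \in \cA^m$ and $g \in \cG_m$, let $\cE_p(g)$ be the value of $\cE$ on the trace of $C(p, g)$. Theorem~\ref{thm:main} is the case $n = 2$ of the next statement, which also separates the roles of the two assumptions.

\begin{thm} \label{thm:tech}
Let $n \ge 2$ and $s \in (0, 1)$, and assume~\eqref{T}.
\begin{enumerate}[leftmargin=28pt,label=$(\roman*)$]
\item \label{finite} Every non-constant stationary conical partition of $\R^n$ that is invariant under translations along $\{0\} \times \R^{n-2}$ is of the form $C(p, g) \times \R^{n-2}$.
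\item \label{exists} The partition $C(p, g) \times \R^{n-2}$ is stationary if and only if $g$ is a critical point of $\cE_p$ in $\cG_m$. For every cyclic word $p$, the function $\cE_p$ attains its maximum in $\cG_m$.
\item \label{unique} If~\eqref{H} also holds, then the Hessian of $\cE_p$ is negative definite at every point of $\cG_m$. In particular, $\cE_p$ has only one critical point.
\end{enumerate}
\end{thm}

\begin{proof}
We proceed in four steps. Only the last one uses~\eqref{H}.

\step{Step 1. There are finitely many sectors.}
Let $v$ be $2\pi$-periodic with $\cE(v) < +\infty$. By~\eqref{Kbounds}, it has locally finite energy as a partition of $\R$, and the function
$$
\kappa(r) \coloneqq \big( K(r) - K(\pi) \big) \chi_{(0, \pi)}(r)
$$
satisfies~\eqref{kappa}. Moreover, $K(\theta) = K(\pi) + \sum_{j \in \Z} \kappa(|\theta + 2\pi j|)$. Every smooth periodic function $\xi$ can be written as $\sum_{j} \xi_0(\cdot + 2\pi j)$, with $\xi_0 \in C_c^\infty(\R)$. We unfold the part of $\delta \cE(v)[\xi]$ that involves $\kappa$ into an integral over $\R^2$ and apply Lemma~\ref{lem:stress} to $\xi_0$. This gives
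\begin{equation} \label{Sdef}
\delta \cE(v)[\xi] = \int_0^{2\pi} S \, \xi', \quad \text{where } S(\theta) \coloneqq T(\theta) + K(\pi) \int_0^{2\pi} \sigma(v(\theta), v(\phi)) \dd \phi.
\end{equation}
A partition as in~\ref{finite} has the form $u(x) = v(\theta)$. By Lemma~\ref{lem:reduction} and~\eqref{Sdef}, the function $S$ is constant. Since $0 \le T \le S$, claim~\ref{finite} follows from Lemma~\ref{lem:separation}.

\step{Step 2. The energy as a function of the angles.}
Let the trace $v$ of $C(p, g)$ take the value $p_k$ on the arc $(\theta_k, \theta_{k+1})$, where $\theta_{k+1} - \theta_k = g_k$. Let $\Psi$ solve $\Psi'' = K$ in $(0, 2\pi)$ with $\Psi(0) = \Psi(2\pi) = 0$. This makes sense by~\eqref{Kbounds}, as $s < 1$, and $\Psi$ extends to a continuous, even, $2\pi$-periodic function. With $\Psi_{k,l} \coloneqq \Psi(\theta_l - \theta_k)$, the integral of $K(\theta - \phi)$ over the product of two distinct arcs $k$ and $l$ is
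$$
\Psi_{k, l+1} + \Psi_{k+1, l} - \Psi_{k,l} - \Psi_{k+1, l+1}.
$$
We multiply by $\frac12 \sigma(p_k, p_l)$, which vanishes for $k = l$, and sum by parts in both indices. The result is
\begin{equation} \label{Eformula}
\cE_p(g) = - \sum_{1 \le i < j \le m} W_{ij} \, \Psi(\theta_j - \theta_i).
\end{equation}
Thus, $\cE_p$ is smooth in $\cG_m$ and continuous on its closure.

Any vector $\varepsilon$ tangent to $\cG_m$ can be written as $\varepsilon_k = \delta_{k+1} - \delta_k$, with $\delta_{m+1} = \delta_1$. The function $S$ has a constant value $S_k$ on the $k$-th arc. Choosing $\xi$ with $\xi(\theta_k) = \delta_k$ in~\eqref{Sdef}, we find
\begin{equation} \label{gradient}
\frac{\dd}{\dd t} \Big|_{t=0} \cE_p(g + t\varepsilon) = \delta \cE(v)[\xi] = \sum_{k=1}^m S_k \, \varepsilon_k.
\end{equation}
Together with Lemma~\ref{lem:reduction}, this proves the first assertion of~\ref{exists}. From~\eqref{Eformula} we also get
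\begin{equation} \label{hessian}
- \frac{\dd^2}{\dd t^2} \Big|_{t=0} \cE_p(g + t\varepsilon) = Q(\delta) \coloneqq \sum_{1 \le i < j \le m} W_{ij} \, K(\theta_j - \theta_i) \, (\delta_j - \delta_i)^2.
\end{equation}

\step{Step 3. Existence of a maximum.}
Let $g \in \overline{\cG_m} \setminus \cG_m$. Set $\varepsilon_k \coloneqq \frac{2\pi}{m} - g_k$ and consider $g + t\varepsilon \in \cG_m$, for small $t > 0$. If $g_k = 0$, then $\varepsilon_k > 0$ and the $k$-th arc has length $\frac{2\pi t}{m}$, which does not exceed that of any other arc. By~\eqref{Tbounds}, we then have $S_k \ge c \, t^{-s}$. If instead $g_k > 0$, then $S_k$ stays bounded as $t \to 0^+$. Hence,~\eqref{gradient} shows that $\frac{\dd}{\dd t} \cE_p(g + t\varepsilon) \to +\infty$ as $t \to 0^+$. The maximum of $\cE_p$ over the compact set $\overline{\cG_m}$ is therefore not attained at $g$, and~\ref{exists} is proved.

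\step{Step 4. Strict concavity.}
We need to show that $Q(\delta) > 0$ unless $\delta$ is constant. Given $\alpha \in [0, 2\pi)$ and an interval $J \subset \R$, let $I(\alpha, J)$ be the set of indices $i$ such that $\theta_i = \alpha + \psi_i$ modulo $2\pi$, for some $\psi_i \in J \cap (0, \pi)$. Define
$$
q(\alpha, J) \coloneqq \sum_{\substack{i, j \in I(\alpha, J) \\ \psi_i < \psi_j}} W_{ij} \, \frac{(\delta_j - \delta_i)^2}{\cot\psi_i - \cot\psi_j}.
$$
When ordered according to $\psi_i$, the indices in $I(\alpha, J)$ are consecutive modulo $m$, and the points $x_i = - \cot\psi_i$ are increasing. By Proposition~\ref{prop:key},
\begin{equation} \label{qpos}
q(\alpha, J) \ge 0 \quad \text{for all } \alpha \text{ and } J.
\end{equation}

Take two rays at angular distance $d \in (0, \pi]$. The values of $\alpha$ for which both of their indices belong to $I(\alpha, \R)$ form an arc of length $\pi - d$. Along this arc, their coordinates are $\psi$ and $\psi + d$, with $\psi$ running over $(0, \pi - d)$. For each such $\alpha$, the set of those $\beta \in \R$ for which both coordinates lie in $(\beta, \beta + L)$ has measure $(L - d)_+$. Thus,~\eqref{Ddef} and~\eqref{Krep} give
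\begin{equation} \label{Qrep}
\begin{aligned}
Q(\delta) = {} & K(\pi) \sum_{i<j} W_{ij} (\delta_j - \delta_i)^2 + w(\pi) \int_0^{2\pi} q(\alpha, \R) \dd \alpha \\
& + \int_0^{2\pi} \!\! \int_0^\pi \!\! \int_\R q\big(\alpha, (\beta, \beta + L)\big) \, w''(L) \dd \beta \dd L \dd \alpha.
\end{aligned}
\end{equation}
The integrals converge absolutely, since the contribution of each pair of rays does. As $\Delta_1 + \dots + \Delta_m = 0$, the first sum equals $- \langle h, h \rangle$, with $h = \sum_i \delta_i \Delta_i$, and is non-negative by~\eqref{negtype}. The other two terms are non-negative by~\eqref{qpos} and Proposition~\ref{prop:kernel}.

Suppose now that $\delta$ is not constant. If $m = 2$, then $Q(\delta) = 2\sigma(p_1, p_2) K(g_1) (\delta_2 - \delta_1)^2 > 0$. If $m \ge 3$, then at most one opening is larger than or equal to $\pi$, while $\delta_{k+1} \ne \delta_k$ for at least two values of $k$. So, there is $k$ with $g_k < \pi$ and $\delta_{k+1} \ne \delta_k$. We have $I(\alpha, (\beta, \beta + L)) = \{k, k + 1\}$ for all $(\alpha, L, \beta)$ in a non-empty open subset of the domain of the last integral in~\eqref{Qrep}. On that set the integrand is positive, because $W_{k, k+1} > 0$ by~\eqref{Wtau} and~\eqref{T}. Hence, $Q(\delta) > 0$. Since $\cG_m$ is convex, claim~\ref{unique} follows.
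\end{proof}

Under the assumptions of Theorem~\ref{thm:main}, the stationary cone with word $p \in \cA^m$ maximises $\cE_p$. Comparing it with the cone with equal openings, and keeping only the interactions between adjacent arcs, we see that its energy is at least $c \, m^s$. An energy bound thus bounds the length of the word, and leaves only finitely many stationary cones up to rotations.

\section{Proof of Theorem~\ref{thm:line}} \label{sec:line}

\noindent
In this section, $\kappa(r) = r^{-1-s}$. By~\eqref{firstvar} and Lemma~\ref{lem:stress}, a partition $v$ of $\R$ with locally finite energy is stationary if and only if its stress $T$ is constant.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We first describe all stationary partitions and construct them. Uniqueness is then reduced to a Liouville property for an infinite matrix.

\step{Step 1. Structure of stationary partitions.}
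Let $T$ be constant. By Lemma~\ref{lem:separation}, the partition is made of layers with widths bounded from below. By~\eqref{T}, the stress is positive on every bounded layer. Hence, if $T = 0$, there is at most one interface. If $T > 0$, then no layer is unbounded, and the widths are bounded from above by~\eqref{Tbounds}. In this case, we may normalise $T = 1$ by a dilation.

From now on, we fix the sequence $(p_k)_{k \in \Z}$. The $k$-th layer is $(x_k, x_{k+1})$, its width is $g_k$, and its stress is denoted by $T_k(g)$. We have to show that the system
\begin{equation} \label{system}
T_k(g) = 1 \quad \text{for all } k \in \Z
\end{equation}
has exactly one solution $g$ that is bounded away from $0$ and $+\infty$.

\step{Step 2. Existence.}
By~\eqref{Tbounds}, there are $0 < g_- < g_+$ such that, for every $g \in [g_-, g_+]^\Z$, we have $T_k(g) > 1$ if $g_k = g_-$ and $T_k(g) < 1$ if $g_k = g_+$. The set $[g_-, g_+]^\Z$ is convex and compact in the product topology, and each $T_k$ is continuous on it by dominated convergence. By the Schauder--Tychonoff theorem, the map that replaces every $g_k$ with the point of $[g_-, g_+]$ nearest to $g_k + T_k(g) - 1$ has a fixed point. No coordinate of a fixed point equals $g_-$ or $g_+$, and so it solves~\eqref{system}.

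\step{Step 3. The linearised system.}
Let $g$ and $g + \varepsilon$ be two solutions. All the sequences $g + t\varepsilon$, with $t \in [0, 1]$, take values in a fixed compact subset of $(0, +\infty)$, on which the constants below may depend. We make the following computations for any one of them.

We insert in~\eqref{Tdef} the first identity of~\eqref{Wtau} and the formula
$$
|\kappa'(r)| = \frac{1}{\Gamma(1 + s)} \int_0^{+\infty} \lambda^{1+s} e^{-\lambda r} \dd \lambda.
$$
Observe that
\begin{equation} \label{averages}
\begin{aligned}
\lambda \int_{-\infty}^{x_k} \big( e_{p_k} - e_{v(y)} \big) e^{-\lambda (x_k - y)} \dd y & = \sum_{i \le k} \Delta_i \, e^{-\lambda (x_k - x_i)}, \\
\lambda \int_{x_{l+1}}^{+\infty} \big( e_{v(z)} - e_{p_l} \big) e^{-\lambda (z - x_{l+1})} \dd z & = \sum_{j > l} \Delta_j \, e^{-\lambda (x_j - x_{l+1})}.
\end{aligned}
\end{equation}
Taking $l = k$, we obtain
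$$
T_k = \frac{1}{\Gamma(1 + s)} \int_0^{+\infty} \lambda^{s-1} \mu_{kk}(\lambda) \dd \lambda, \quad \text{where } \mu_{kl}(\lambda) \coloneqq \sum_{\substack{i \le \min\{k, l\} \\ j > \max\{k, l\}}} W_{ij} \, e^{-\lambda (x_j - x_i)}.
$$
The left-hand sides of~\eqref{averages} are averages of bounded vectors. It follows that
\begin{equation} \label{mubound}
|\mu_{kl}(\lambda)| \le C e^{-c \lambda (1 + |k - l|)}.
\end{equation}
Along $g + t\varepsilon$ we have $\frac{\dd}{\dd t} \mu_{kk} = - \lambda \sum_l \mu_{kl} \, \varepsilon_l$. Integrating in $t$ and $\lambda$, we conclude that
\begin{equation} \label{linear}
\sum_{l \in \Z} M_{kl} \, \varepsilon_l = 0 \ \text{ for all } k, \quad \text{where } M_{kl} \coloneqq \frac{1}{\Gamma(1 + s)} \int_0^1 \!\! \int_0^{+\infty} \lambda^s \mu_{kl}(\lambda) \dd \lambda \dd t.
\end{equation}
The exchanges of sums and integrals are justified by~\eqref{mubound}, which also gives
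\begin{equation} \label{Mdecay}
|M_{kl}| \le C (1 + |k - l|)^{-1-s}.
\end{equation}

We claim that the symmetric matrix $(M_{kl})$ satisfies
\begin{equation} \label{Mcoercive}
\sum_{k, l} M_{kl} \, \zeta_k \zeta_l \ge c \sum_k \zeta_k^2 \quad \text{for every finitely supported } \zeta.
\end{equation}
Write $\zeta_k = \delta_{k+1} - \delta_k$ and restrict the sum that defines $\mu_{kl}$ to $|i|, |j| \le m$, with $m$ large. This amounts to removing all other interfaces, so~\eqref{mubound} holds uniformly in $m$. By dominated convergence, the left-hand side of~\eqref{Mcoercive} is the limit as $m \to +\infty$ of the integral over $t \in [0, 1]$ of
$$
\sum_{-m \le i < j \le m} W_{ij} \, \frac{(\delta_j - \delta_i)^2}{(x_j - x_i)^{1+s}} = s(1 + s) \iint_{\{\alpha < \beta\}} \Bigg( \sum_{\substack{-m \le i < j \le m \\ \alpha < x_i, \ x_j < \beta}} W_{ij} \, \frac{(\delta_j - \delta_i)^2}{x_j - x_i} \Bigg) \frac{\dd \alpha \dd \beta}{(\beta - \alpha)^{2+s}}.
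$$
The sum in parentheses is non-negative by Proposition~\ref{prop:key}. For $k$ in the support of $\zeta$, $\alpha \in (x_{k-1}, x_k)$, and $\beta \in (x_{k+1}, x_{k+2})$, it equals $W_{k, k+1} \, \zeta_k^2 / (x_{k+1} - x_k) \ge c \, \zeta_k^2$. These rectangles are disjoint, and~\eqref{Mcoercive} follows.

\step{Step 4. Conclusion.}
It remains to show that the bounded solution $\varepsilon$ of~\eqref{linear} vanishes. This could be deduced from Jaffard's theorem on matrices with off-diagonal decay~\cite{J90}, but a direct argument is short.

Let $R$ be a large even integer, $j \in \Z$, and $\eta_k \coloneqq (1 - |k - j|/R)_+$. We multiply~\eqref{linear} by $\eta_k^2 \varepsilon_k$, sum over $k$, and symmetrise. By~\eqref{Mcoercive} and~\eqref{Mdecay}, we get
\begin{align*}
c \sum_k \eta_k^2 \varepsilon_k^2 & \le \sum_{k, l} M_{kl} \, \eta_k \eta_l \, \varepsilon_k \varepsilon_l = - \frac12 \sum_{k, l} M_{kl} (\eta_k - \eta_l)^2 \varepsilon_k \varepsilon_l \\
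& \le C \sum_k \varepsilon_k^2 \sum_l \frac{(\eta_k - \eta_l)^2}{(1 + |k - l|)^{1+s}}.
\end{align*}
The inner sum is at most $C R^{-s}$ for all $k$, and at most $C R \, |k - j|^{-1-s}$ if $|k - j| \ge 2R$. It is therefore bounded by $C R^{-s} (1 + |k - j|/R)^{-1-s}$. Splitting $\Z$ into blocks of length $R$ and taking the supremum over $j$, we find that the finite quantity
$$
A_R \coloneqq \sup_{j \in \Z} \sum_{|k - j| \le R/2} \varepsilon_k^2
$$
satisfies $A_R \le C R^{-s} A_R$. For $R$ large, this forces $\varepsilon = 0$.
\end{proof}

\section{On the assumptions of Theorem~\ref{thm:main}} \label{sec:examples}

\noindent
We close with the two examples announced in the introduction.

\begin{prop}
Let $s \in (0, 1)$.
\begin{enumerate}[leftmargin=28pt,label=$(\roman*)$]
\item \label{ex1} If $\sigma(1, 2) \ge \sigma(1, 3) + \sigma(3, 2)$, then no cone with word $(1, 2, 3)$ is stationary.
\item \label{ex2} For $N = 6$, there are tensions satisfying~\eqref{T} for which the word $(1, 2, \dots, 6)$ has two non-congruent stationary cones.
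\end{enumerate}
\end{prop}

\begin{proof}
We begin with~\ref{ex1}. Lemma~\ref{lem:reduction} and formula~\eqref{Eformula} do not use~\eqref{T}, so a stationary cone gives a critical point of $\cE_p$. Write $\sigma(a, b) = c_a + c_b$ for distinct $a, b \in \{1, 2, 3\}$. Then $c_3 \le 0$, and $|c_3| < \min\{c_1, c_2\}$ since the tensions are positive. By~\eqref{Eformula}, we have $\cE_p(g) = -2 \sum_a c_a \Psi(g_a)$. The function $f \coloneqq - \Psi'$ is strictly decreasing in $(0, 2\pi)$ and satisfies $f(2\pi - \theta) = - f(\theta)$. At a critical point, the three numbers $c_a f(g_a)$ have a common value $\lambda$. This is positive, because one of $g_1$ and $g_2$ is less than $\pi$. But then
$$
\lambda = c_3 f(g_3) = |c_3| \, f(g_1 + g_2) \le |c_3| \, f(g_1) < c_1 f(g_1) = \lambda,
$$
which is absurd.

For~\ref{ex2}, fix $\beta \in (1, 2)$. For $a \ne b$, let $\sigma(a, b) \coloneqq 1$ if $a - b$ is odd and $\sigma(a, b) \coloneqq \beta$ if $a - b$ is even. Then~\eqref{T} holds. When all openings equal $\pi/3$, the numbers $S_k$ coincide by symmetry, and the cone is stationary by~\eqref{gradient}. We have $W_{i, i+1} = 2 - \beta$ and $W_{i, i+3} = 2 - 2\beta$. Choosing $\delta_i = (-1)^i$ in~\eqref{hessian}, we get
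$$
Q(\delta) = 24 \Big( (2 - \beta) K(\pi/3) - (\beta - 1) K(\pi) \Big),
$$
which is negative for $\beta$ close to $2$. For such $\beta$, the cone with equal openings does not maximise $\cE_p$. The maximum point provided by Theorem~\ref{thm:tech}\ref{exists} gives a second stationary cone, whose openings are not all equal.
\end{proof}

\end{document}
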